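# Decoherence in weak localization: bounds on the Cooperon for arbitrary equilibrium environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decay of the Cooperon due to quantum noise in a Fermi sea is known from a reexponentiated first-order calculation, evaluated for the Coulomb interaction in the unitary limit. We lift both restrictions. For any stable linear environment in equilibrium that couples to the charge, we bound the full average of the Pauli-blocked influence functional over closed diffusive paths. The bounds involve only one property of the environment, the factor $\alpha$ by which the interaction multiplies the static compressibility. In a wire, the Cooperon is never smaller than the exact solution of Altshuler, Aronov and Khmelnitskii at temperature $(1+4\alpha)T$. Their magnetoconductivity is the limit for every environment when $\alpha\to0$ and $T\tau_\varphi\to\infty$. In a film, we find the largest possible decay function to leading logarithmic order, including its numerical coefficient. No environment of this class causes saturation of the decoherence rate.

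## I. Introduction

Weak localization measures the coherence of two time-reversed diffusive paths. Marquardt, von Delft, Smith and Ambegaokar showed how the Pauli principle enters the loss of this coherence, using an influence functional [1] and a Bethe-Salpeter equation [2]. Their result for the Cooperon is

$$\tilde C(t)\simeq \tilde C^0(t)\,e^{-F(t)},\tag{1}$$

where $F$ is obtained from the term of first order in the interaction. Evaluating $F$, they confirmed the decoherence rate of Altshuler, Aronov and Khmelnitskii (AAK) [3] and found no saturation at low temperature, in contrast to Ref. [4].

Two questions remain. First, Eq. (1) is an Ansatz whose error is not bounded. In a wire it already deviates from the exact result for white noise [1,3,5]. Second, $F$ was evaluated in the unitary limit, in which the bare interaction is infinite and the noise comes only from the conductor itself. Real samples also couple to gates and lossy dielectrics, whose spectra are rarely known.

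Particular environments have been treated one at a time, including metallic gates [6], diffusive baths [7], dielectric films [8] and two-level defects [9]. These calculations use the golden rule or low-order cumulants. They do not tell us how strongly an unknown environment could dephase the electrons.

Here we answer this question, to all orders in the noise. Let $\kappa=2\nu_d$ be the density of states of the quasi $d$-dimensional conductor. Let $V(q,\omega)$ be the interaction between its electrons, dressed by the environment but not by the conductor. Define

$$\alpha_q=\frac{1}{1+\kappa V(q,0)},\qquad \alpha=\sup_q\alpha_q .\tag{2}$$

A repulsive static interaction has $\alpha\le1$. If $V(q,0)=e^2/C_q$, then $\alpha_q=C_q/(C_q+e^2\kappa)$, which is very small in a metal. We obtain three results.

**(A)** In any dimension the Cooperon is bounded below by the solution of a local diffusion equation. For a wire, at all times and temperatures,

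$$\tilde C(t)\;\ge\;\tilde C^{\rm AAK}\big(t;\,(1+4\alpha)T\big).\tag{3}$$

**(B)** The decay function exceeds its unitary-limit value by at most an explicit term linear in $\alpha T$. For films its leading coefficient is optimal.

**(C)** For a wire there is also an upper bound on $\tilde C$. It shows that the AAK magnetoconductivity is the limit for all environments with $\alpha\to0$, including at zero field.

Our starting point is the influence functional of Refs. [1,10], whose first-order term was checked diagrammatically in Ref. [2]. We make no further approximation. The bound on $F$ in (B) applies directly to the diagrammatic expression. Section III F states what the starting point leaves out.

## II. Setting up the Cooperon for a general environment

### A. Conductivity and influence functional

We set $\hbar=k_B=1$ and write $E=Dq^2$, $(d\omega)=d\omega/2\pi$ and $(dq)=d^dq/(2\pi)^d$. Momenta are restricted to the diffusive range $E\le\Lambda$. For a wire, $\Lambda=\infty$ is allowed.

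The weak localization correction is

$$\delta\sigma=-\frac{2e^2D}{\pi}\int dt\,\tilde C(t),\qquad \tilde C(t)=\tilde C^0(t)\,\big\langle e^{-S_\varepsilon}\big\rangle ,\tag{4}$$

with $\tilde C^0=(4\pi Dt)^{-d/2}e^{-\gamma_Ht}$. As in Ref. [2], the magnetic field enters through the rate $\gamma_H$. The time integral starts at $0$ for a wire and at the elastic time otherwise.

The brackets average over closed random walks $r(s)$, $|s|\le t/2$, and over the energy $\varepsilon$ with weight $-f'(\varepsilon)$, where $f$ is the Fermi function. The action is

$$S_\varepsilon=\int\frac{(dq)}{\kappa E}\int(d\omega)\,W_\varepsilon(\omega)\,\mathcal N(q,\omega)\,P(q,\omega).\tag{5}$$

Its three factors describe the path, the environment and the statistics:

$$P=\Big|\int_{-t/2}^{t/2}ds\,e^{i\omega s}\rho(s)\Big|^2,\qquad \rho(s)=e^{iq\cdot r(s)}-e^{iq\cdot r(-s)},\tag{6a}$$

$$\mathcal N=\kappa E\,\frac{{\rm Im}\,\mathcal L^R(q,\omega)}{\omega},\tag{6b}$$

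$$W_\varepsilon=\frac\omega2\Big[\coth\frac{\omega}{2T}+f(\varepsilon+\omega)-f(\varepsilon-\omega)\Big]\ge0 .\tag{6c}$$

Here $\mathcal L^R$ is the retarded interaction propagator. The mean action $F(t)=\langle S_\varepsilon\rangle$ is the energy average of the decay function of Ref. [2]. By Parseval's identity,

$$\int(d\omega)\,P=n\equiv\int_{-t/2}^{t/2}ds\,|\rho|^2 .$$

The energy average of Eq. (6c) is

$$\overline W(\omega)=T\Big[\frac{\omega/2T}{\sinh(\omega/2T)}\Big]^2 .\tag{7}$$

It is even, decreases with $|\omega|$, and obeys $\overline W\le T$ and $\int(d\omega)\overline W=\pi T^2/3$.

### B. Admissible environments and a sum rule

Screening by the conductor gives

$$-\mathcal L^R=\Big[\frac1{V(q,\omega)}+\frac{\kappa E}{E-i\omega}\Big]^{-1}.\tag{8}$$

We call an environment *admissible* if it meets two conditions.

1. **Causality and passivity.** As a function of $\zeta=\omega^2$, $V$ is analytic off the positive axis and real on the negative axis, and ${\rm Im}\,V\le0$ for ${\rm Im}\,\zeta>0$. This is the form the Kubo formula gives for a reciprocal linear medium in equilibrium.
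2. **Stability.** $1+\kappa V(q,0)>0$.

The dependence of $V$ on $q$, $\omega$ and $T$ is otherwise arbitrary. Appendix C removes the assumption of translation invariance for the lower bounds on $\tilde C$.

The density response of the conductor in its environment, in units of $\kappa$, is $\chi=\chi'+i\chi''$. It determines the propagator:

$$\chi=\frac1{1-i\omega/E+\kappa V},\qquad -\kappa\mathcal L^R=\Big(1-\frac{i\omega}E\Big)-\Big(1-\frac{i\omega}E\Big)^2\chi .\tag{9}$$

Taking the imaginary part, we find

$$\mathcal N=1+\Big(1-\frac{\omega^2}{E^2}\Big)h-2\chi',\qquad h\equiv\frac{E\chi''}{\omega}.\tag{10}$$

Equation (8) also shows that $\mathcal N\ge0$.

Now $-i\omega=\sqrt{-\zeta}$ has negative imaginary part for ${\rm Im}\,\zeta>0$, so ${\rm Im}\,\chi\ge0$ there. On the negative axis, condition 1 gives $V\ge V(q,0)$. Hence $\chi$ is positive there, and it tends to zero as $\zeta\to-\infty$. A function with these properties has a Stieltjes representation [11]:

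$$\chi(\omega)=\int_0^\infty\frac{\Omega^2\,d\mu(\Omega)}{\Omega^2-(\omega+i0)^2},\qquad d\mu\ge0,\qquad\int d\mu=\alpha_q .\tag{11}$$

The last equality is the compressibility sum rule.

Passivity also gives $|{\rm Im}\,\chi^{-1}|\ge|{\rm Re}\,\omega|/E$ in the upper half plane of $\omega$. Thus $\chi$ is bounded away from $\omega=0$, the measure is $d\mu=(2/\pi)\chi''d\Omega/\Omega$, and

$$|\chi|^2\le h\le\frac{E^2}{\omega^2},\qquad\int(d\omega)\,h=\frac{E\alpha_q}2 .\tag{12}$$

In particular, $\chi$ is square integrable.

### C. Recovering known results

The unitary limit $V\to\infty$ has $\alpha=0$ and $\mathcal N=1$. We mark its quantities by a superscript $N$.

If we also replace $W_\varepsilon$ by $T$ and take $\Lambda=\infty$ in a wire, we obtain classical white noise. In this case the Bethe-Salpeter equation is exact [2]. With $\tau_N=(\kappa\sqrt D/T)^{2/3}$, one has [1,3,5]

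$$F^{\rm cl}=\frac{\sqrt\pi}4\Big(\frac t{\tau_N}\Big)^{3/2},\qquad \tilde C^{\rm AAK}(t;T)=e^{-\gamma_Ht}\sum_{j\ge1}\frac{e^{-|a_j'|t/\tau_N}}{2|a_j'|\sqrt{D\tau_N}},\tag{13a}$$

$$\delta\sigma^{\rm AAK}(T)=\frac{e^2}{\pi}\sqrt{D\tau_N}\;\frac{{\rm Ai}(\gamma_H\tau_N)}{{\rm Ai}'(\gamma_H\tau_N)} ,\tag{13b}$$

where the $a_j'$ are the zeros of ${\rm Ai}'$.

For a frequency-independent $V$, Eq. (10) gives

$$\mathcal N=\frac{(1-\alpha_q)^2}{1+\alpha_q^2\omega^2/E^2}.\tag{14}$$

Averaging this with the golden-rule weight $2E/(E^2+\omega^2)$ yields $(\kappa V)^2/[(1+\kappa V)(2+\kappa V)]$. This is the known factor for a channel with a finite interaction constant [12].

## III. Bounds on the Cooperon in the position-time domain

A lossy or resonant environment can make $\mathcal N$ very large at some frequencies, so no frequency-by-frequency comparison with Nyquist noise is possible. We use the sum rule instead.

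### A. Reduction to a single frequency

Fix a path and a momentum. Since $\rho$ is odd, $P$ is even in $\omega$. Inserting Eq. (11) into Eq. (10) and writing $x=\Omega/E$, we have

$$\int(d\omega)\,\overline W(\mathcal N-1)P=E\int d\mu(\Omega)\Big[\frac{1-x^2}{2}\,\overline W(\Omega)P(\Omega)-\frac2E\,{\rm PV}\!\!\int(d\omega)\frac{\Omega^2\,\overline W(\omega)P(\omega)}{\Omega^2-\omega^2}\Big].\tag{15}$$

The integrals may be interchanged because $\chi'$ is the Hilbert transform of $\chi''$, and both $\chi$ and $\overline WP$ are square integrable.

Since $\overline W$ decreases with $|\omega|$,

$$\frac{\overline W(\omega)-\overline W(\Omega)}{\Omega^2-\omega^2}\ge0 .$$

Replacing $\overline W(\omega)$ by $\overline W(\Omega)$ under the principal value therefore increases the right side of Eq. (15). The remaining integral follows from

$${\rm PV}\!\!\int(d\omega)\,\frac{\Omega^2e^{i\omega\tau}}{\Omega^2-\omega^2}=\frac\Omega2\sin\Omega|\tau| .$$

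We obtain, for every path,

$$\int(d\omega)\,\overline W(\mathcal N-1)P\le E\int d\mu(\Omega)\,\overline W(\Omega)\,B(\Omega),\tag{16}$$

where

$$B=\frac12\iint ds\,ds'\rho(s)\rho^*(s')\,b(|s-s'|),\qquad b(\tau)=(1-x^2)\cos\Omega\tau-2x\sin\Omega\tau .\tag{17}$$

The kernel $b$ grows as $\Omega^2$. Nevertheless, we now show that a partial path average of $B$ has an upper bound independent of $\Omega$.

### B. Average over the center of mass

Following AAK, put

$$R(\eta)=\tfrac12[r(\eta)+r(-\eta)],\qquad \xi(\eta)=r(\eta)-r(-\eta),\qquad 0\le\eta\le t/2 .$$

These two processes are independent. Closing the loop imposes only $\xi(t/2)=0$, so $R$ is a free Brownian motion with variance $D\eta$ per component. With $u=2\sin(q\cdot\xi/2)$,

$$\rho=iu\,e^{iq\cdot R},\qquad n=2\int_0^{t/2}u^2d\eta,\qquad\big\langle e^{iq\cdot[R(\eta)-R(\eta')]}\big\rangle_R=e^{-E|\eta-\eta'|/2}.\tag{18}$$

Because $\rho$ is odd, Eq. (17) reduces to an integral over $0\le\eta,\eta'\le t/2$ with kernel $b(|\eta-\eta'|)-b(\eta+\eta')$. For $\eta>\eta'$ this kernel factorizes:

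$$b(\eta-\eta')-b(\eta+\eta')=2\big[(1-x^2)\sin\Omega\eta+2x\cos\Omega\eta\big]\sin\Omega\eta' .$$

Define

$$m(\eta)=\int_0^\eta d\eta'\,e^{-E(\eta-\eta')/2}\,u(\eta')\sin\Omega\eta' .$$

Writing $1-x^2=2-(1+x^2)$, we find

$$\langle B\rangle_R=8\int d\eta\;u\,m\,(\sin\Omega\eta+x\cos\Omega\eta)-4(1+x^2)\int d\eta\;m\,u\sin\Omega\eta .\tag{19}$$

The definition of $m$ gives $u\sin\Omega\eta=\dot m+Em/2$. The last integral therefore equals $\frac12m(t/2)^2+\frac E2\int m^2$. With $y=\sqrt{1+x^2}\,|m|$, completing the square gives

$$\langle B\rangle_R\le\int d\eta\,\big(8|u|y-2Ey^2\big)\le\frac8E\int d\eta\,u^2=\frac{4n}E .\tag{20}$$

This holds for every $\Omega$ and every relative path $\xi$.

We need one more estimate. The kernel $e^{-E|\eta-\eta'|/2}$ has operator norm at most $4/E$, and $P=4|\int_0^{t/2} d\eta\,u\sin(\omega\eta)\,e^{iq\cdot R}|^2$. Hence

$$\langle P\rangle_R\le\frac{8n}E,\qquad\int(d\omega)\,\overline W\langle P\rangle_R\le Tn\,\min\Big(1,\frac{8\pi T}{3E}\Big).\tag{21}$$

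### C. Lower bound on the Cooperon and the conductivity

We combine Eqs. (16) and (20) with $\overline W\le T$ and the sum rule. For every $\xi$,

$$\langle S_\varepsilon\rangle_{\varepsilon,R}\le\langle S^N_\varepsilon\rangle_{\varepsilon,R}+4\int(dq)\,\frac{T\alpha_q}{\kappa E}\,n .\tag{22}$$

Next we apply Jensen's inequality to the averages over $\varepsilon$ and $R$, and keep the average over $\xi$ exact. By Eqs. (21) and (22), the exponent is bounded by a functional local in time.

In the variable $t'=2\eta$, the coordinate $\xi$ diffuses with constant $D$, and $n=2\int_0^t dt'\,(1-\cos q\cdot\xi)$. The Feynman-Kac formula now gives result (A). *For every admissible environment, and for all $t$ and $T$,*

$$\tilde C(t)\ge e^{-\gamma_Ht}\,\langle0|e^{-t(-D\nabla^2+\mathcal U)}|0\rangle ,\tag{23a}$$

$$\mathcal U(\xi)=\int(dq)\,\frac{2T}{\kappa E}\Big[\min\Big(1,\frac{8\pi T}{3E}\Big)+4\alpha_q\Big](1-\cos q\cdot\xi).\tag{23b}$$

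For a wire, $\mathcal U\le(1+4\alpha)T|\xi|/\kappa D$. This is AAK's potential at temperature $(1+4\alpha)T$, which proves Eq. (3). Integrating over time, we obtain at any field

$$|\delta\sigma|\ge\big|\delta\sigma^{\rm AAK}\big((1+4\alpha)T\big)\big| .\tag{24}$$

At zero field the correction is thus at least $(1+4\alpha)^{-1/3}$ times the AAK value. For any repulsive static interaction this factor is at least $5^{-1/3}>0.58$.

By Eq. (13a), the asymptotic decay rate of $\tilde C$ is at most $\gamma_H+|a_1'|(1+4\alpha)^{2/3}/\tau_N$. So for no admissible environment does the Cooperon of a wire follow a law $\exp(-ct^{3/2})$ at long times.

### D. Sharp bound on the decay function

Jensen's inequality for the full average gives $\tilde C\ge\tilde C^0e^{-F}$. An upper bound on $F$ therefore also bounds the exact path average.

Appendix A evaluates the mean of $B$ over closed walks. Together with Eq. (20), it gives

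$$E\langle B\rangle\le\min\Big(\frac43Et^2,\;2c_*t+\frac{28}E\Big),\qquad c_*=\max_y\Big(1-\frac{\sin y}y\Big)\approx1.217 .$$

Inserting this into Eq. (16), we obtain result (B). *For every admissible environment,*

$$F(t)\le F^N(t)+\int(dq)\,\frac{T\alpha_q}{\kappa E}\,\min\Big(\frac43Et^2,\;2c_*t+\frac{28}E\Big).\tag{25}$$

*The constant $c_*$ cannot be lowered.* Appendix A 2 constructs a resonant environment that attains it for modes with $Et\to\infty$, when $Tt\to\infty$.

For a film, put $g=\kappa D$. Equation (21) gives $F^N\le(Tt/2\pi g)[\ln Tt+O(1)]$, in agreement with Ref. [1]. For $Tt,\Lambda t\ge2$ we therefore have

$$F(t)\le\frac{Tt}{2\pi g}\Big[\ln Tt+c_*\,\alpha\ln\Lambda t+O(1+\alpha)\Big].\tag{26}$$

Both logarithms are dominated by modes with $Et\gg1$. For $\Lambda\ge T$, Eq. (26) is thus the largest possible decay function at given $\alpha$ and $t$, to leading logarithmic order. In $d=3$, the extra term in Eq. (25) is at most $c_*\alpha Tt\sqrt{\Lambda/D}/\pi^2\kappa D$ to leading order in $\Lambda t\gg1$.

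In every dimension the bounds vanish with $T$ at fixed $t$. *No admissible environment with bounded $\alpha$ produces saturation*, even if its spectrum changes with temperature.

### E. Upper bound and comparison with AAK

Appendix B bounds the mean of $|S_\varepsilon-S^N_\varepsilon|$. Both actions are nonnegative, so $|e^{-S}-e^{-S^N}|\le|S-S^N|$. This gives, in any dimension,

$$\frac{|\tilde C-\tilde C^N|}{\tilde C^0}\le\int(dq)\,\frac{T}{\kappa E}\Big[4\big(\alpha_q+\sqrt{\alpha_q}\big)\langle n\rangle+\min\big(\langle n\rangle,\,5\alpha_qt\big)\Big].\tag{27}$$

For a wire, the comparison can be made directly with Eq. (13a):

$$\frac{|\tilde C-\tilde C^{\rm AAK}|}{\tilde C^0}\le F^{\rm cl}(t)\Big[6\sqrt\alpha+4\alpha+\frac{20}{\sqrt{Tt}}+\frac2{\sqrt{\Lambda t}}\Big].\tag{28}$$

The square root has a simple origin. According to Eq. (14), a finite capacitance suppresses the noise of modes with $Et\lesssim\alpha$, and these carry a fraction of order $\sqrt\alpha$ of $F^{\rm cl}$. By Eq. (22), an increase of decoherence is only of order $\alpha$.

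To reach zero field we also need control of long times. Appendix B 2 proves that, for $\alpha\le1/250$, $Tt\ge1$ and $\Lambda t\ge2$,

$$\tilde C(t)\le K\,\tilde C^0(t)\,(\tau_N/t)^{3/4},\tag{29}$$

with an absolute constant $K$.

Now split the time integral in Eq. (4) at $M\tau_N$. By Eqs. (13a) and (29), the later times contribute $O(M^{-1/4})$ in units of $e^2\sqrt{D\tau_N}$. At fixed $M$, Eq. (28) controls the earlier times. Letting $M$ grow, we obtain result (C). *As $\alpha\to0$, $T\tau_N\to\infty$ and $\Lambda\tau_N\to\infty$,*

$$\frac{\delta\sigma-\delta\sigma^{\rm AAK}(T)}{e^2\sqrt{D\tau_N}}\to0,\tag{30}$$

*uniformly in $\gamma_H\ge0$ and over all admissible environments.*

For orientation, take a wire of cross section $(50\,{\rm nm})^2$, with $2\nu=10^{47}\,{\rm J^{-1}m^{-3}}$ and capacitance $10^{-10}\,{\rm F/m}$. Then $\alpha\approx2\times10^{-5}$. Equation (24) says that losses in its surroundings, whatever their spectrum, cannot lower $|\delta\sigma|$ appreciably below the AAK value.

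### F. Range of validity and relation to earlier work

We have not solved the frequency-entangled Bethe-Salpeter equation of Ref. [2]. Equation (5) includes crossed as well as uncrossed noise lines, but it holds the energy in the Pauli factor fixed. It also omits the Hikami-box terms that Ref. [2] assigns to the amplitude of the Cooperon. Our bounds are exact statements about this functional. We do not claim that the constant 4 in Eq. (3) is optimal.

The environment must act as a Gaussian scalar potential in equilibrium. Magnetic impurities, spin fluctuations, fluctuating vector potentials and external radiation [13] are not covered. Nor are modes outside the diffusive, quasi $d$-dimensional range, or Landau quantization of the Cooperon in a perpendicular field.

Several of our tools are borrowed. The coordinates $R$ and $\xi$ are AAK's. The use of Jensen's inequality in path integrals goes back to Feynman [14]. Limiting a broadband response by causality is the idea behind the Bode-Fano bounds [15], and Eq. (20) is a storage-function argument of the kind used for dissipative systems [16].

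The closest work on dephasing is that of Yue. Reference [8] uses a Kramers-Kronig relation to constrain the loss spectrum of a dielectric film, and computes its effect at first order. Reference [9] points out that induced and direct noise interfere, as they do in Eq. (10). To our knowledge, no earlier bound holds uniformly over environments and to all orders in the noise.

## IV. Conclusions

Within the Pauli-blocked influence functional, the static compressibility limits how much decoherence any linear equilibrium environment can add to a conductor's own Nyquist noise. In a wire, the white-noise solution of the Bethe-Salpeter equation at temperature $(1+4\alpha)T$ is a lower bound on the quantum Cooperon. For small $\alpha$ and large $T\tau_N$ it is also the asymptotically exact answer. In a film, the worst case is known with its leading coefficient.

The absence of saturation found in Refs. [1,2] therefore depends neither on the unitary limit nor on reexponentiation. A measured correction that violates Eq. (24) points to a mechanism outside the class considered here.

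## Appendix A: Averages over closed random walks

### 1. Means of $n$, $P$ and $B$

For closed walks [1,2],

$$\langle e^{iq\cdot[r(s)-r(s')]}\rangle=G(|s-s'|),\qquad G(\tau)=e^{-E\tau(1-\tau/t)}=G(t-\tau).$$

Put $v=1-2\tau/t$ and $I=\int_0^tG\,d\tau$. Then $G'=-EvG$ and $G''=(E^2v^2+2E/t)G$.

For $\tau\le t/2$ we have $e^{-E\tau}\le G\le e^{-E\tau/2}$. Inserting $1=v+2\tau/t$ into the integral over this interval gives the last entry in

$$\frac2E\big(1-e^{-Et/2}\big)\le I\le\min\Big(\frac4E,\;\frac2E+\frac{16}{E^2t}\Big).\tag{A1}$$

From $\langle\rho(s)\rho^*(s')\rangle=2[G(|s-s'|)-G(|s+s'|)]$ we obtain

$$\langle n\rangle=2(t-I)\le\min\big(2t,\,Et^2/3\big),\tag{A2}$$

$$\langle P\rangle=4\int_0^t p\cos\omega\tau\,d\tau,\qquad\langle B\rangle=2\int_0^tp\,b\,d\tau,\qquad p(\tau)=(t-\tau)G-\int_\tau^tG .\tag{A3}$$

The function $p$ obeys $p'=(t-\tau)G'$, $p(t)=p'(t)=0$ and $\int_0^tp=0$. The function $w_\omega=1-\cos\omega\tau$ vanishes at $\tau=0$ together with its derivative. The partial integrations below thus have no boundary terms.

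First, $\omega^2\langle P\rangle=4\int w_\omega\,p''$ with $p''=(t-\tau)G''-G'$. Here $G''\ge0$ and $\int_0^t(t-\tau)G''=Et$. Moreover, $-G'$ is positive only for $\tau<t/2$, where its integral is at most $Et/4$. Using $0\le w_\omega\le2$, and adding the bound from Eq. (21), we get

$$\langle P\rangle\le\min\Big(\frac{10Et}{\omega^2},\;\frac{16t}E\Big).\tag{A4}$$

Second, $b=1-(1+\partial_\tau/E)^2w_\Omega$. Hence $\langle B\rangle=2\int w_\Omega\,k$, with

$$k=-\Big(1-\frac{\partial_\tau}E\Big)^2p=\frac I2+\int_\tau^{t/2}G-\frac t2(1+v)^3G-\frac{1+2v}E\,G .\tag{A5}$$

For $\tau\le t/2$, the second term is at most $tvG/2$, so $k\le I/2$. For $\tau>t/2$, we have $k\le I/2+G/E$. Therefore

$$\langle B\rangle\le It\Big(1-\frac{\sin\Omega t}{\Omega t}\Big)+\frac{2I}E\le\frac{2c_*t}E+\frac{28}{E^2}.\tag{A6}$$

### 2. An environment that attains the bound

Let $y_*\approx4.493$ be the point at which $c_*$ is attained, and set $\Omega_*=y_*/t$. Fix $\alpha>0$ and choose

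$$\kappa V=\frac{1-\omega^2/\Omega_*^2}{\alpha}-1 .$$

This is admissible; for $\alpha<1$ it describes a capacitor in series with an inductor. Equation (10) gives

$$\mathcal N=\frac{(1-\alpha-\omega^2/\Omega_*^2)^2}{(1-\omega^2/\Omega_*^2)^2+\alpha^2\omega^2/E^2}.\tag{A7}$$

For $Et\to\infty$, this has peaks at $\pm\Omega_*$, each of area $\pi\alpha E/2$ and of width much smaller than $1/t$. For $|\omega|\ge2\Omega_*$ it is at least $1-O((Et)^{-2})$. By Eq. (A4), the range $|\omega|<2\Omega_*$ contributes only $O(T/E)$ to $\int(d\omega)\overline W\langle P\rangle$.

To evaluate the peaks, write

$$\langle P\rangle=4\int_0^t w_\omega\Big[\frac I2+\int_\tau^{t/2}G-(t-\tau)G\Big]d\tau .$$

For $\omega t=O(1)$, the last two terms contribute $O(E^{-2})$. Thus

$$\langle P\rangle=\frac{4t}E\Big[1-\frac{\sin\omega t}{\omega t}+O\Big(\frac1{Et}\Big)\Big].$$

If also $Tt\to\infty$, then $\overline W(\Omega_*)/T\to1$. It follows that

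$$\int(d\omega)\,\overline W(\mathcal N-1)\langle P\rangle\ge2\alpha Tt\,[c_*-o(1)],$$

which matches Eq. (25).

## Appendix B: Upper bounds on the Cooperon

### 1. Distance from Nyquist noise

Equations (10) and (12) give

$$|\mathcal N-1|\le h+2\sqrt h+\frac{\omega^2}{E^2}\,h .$$

We integrate each term against $(d\omega)\langle P\rangle$.

- By Eqs. (12) and (21), the first gives at most $4\alpha_q\langle n\rangle$.
- By the Cauchy-Schwarz inequality, the second gives at most $4\sqrt{\alpha_q}\langle n\rangle$.
- The third gives at most $\langle n\rangle$ by Eq. (12), and at most $5\alpha_qt$ by Eq. (A4).

Together with $W_\varepsilon\ge0$ and $\overline W\le T$, this proves Eq. (27).

For a wire, $\int(dq)\,T\langle n\rangle/\kappa E\le F^{\rm cl}$. By Eq. (A2), the last term of Eq. (27) is at most

$$\frac{2\sqrt{15\alpha}}{3\pi}\Big(\frac t{\tau_N}\Big)^{3/2}<2\sqrt\alpha\,F^{\rm cl}.$$

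It remains to replace $W_\varepsilon$ by $T$ and to remove the cutoff. The quantities $\frac\omega2\coth\frac\omega{2T}-T$ and $\frac\omega2[f(\varepsilon-\omega)-f(\varepsilon+\omega)]$ both lie between $0$ and $|\omega|/2$. Hence

$$|W_\varepsilon-T|\le\frac{|\omega|}2,\qquad\big\langle|W_\varepsilon-T|\big\rangle_\varepsilon\le\min\Big(\frac{|\omega|}2,\,2T\Big).\tag{B1}$$

Equation (A4) gives $\int(dq)\langle P\rangle/E\le64t/(3\pi\sqrt D\,|\omega|^{3/2})$. The replacement thus changes the action, in mean absolute value, by at most

$$\frac{256}{3\pi^2}\,\frac{t\sqrt T}{\kappa\sqrt D}<\frac{20\,F^{\rm cl}}{\sqrt{Tt}} .$$

Finally, the modes with $E>\Lambda$ add at most $2Tt/\pi\kappa\sqrt{D\Lambda}<2F^{\rm cl}/\sqrt{\Lambda t}$. This proves Eq. (28).

### 2. Long-time tail in a wire

Below, $c$ and $K$ denote positive absolute constants that may change from line to line.

*Reduction to one mode.* Consider the range $1\le Et\le2$, $\frac12\le\omega t\le1$. There $W_\varepsilon\ge T/2$ by Eq. (B1), and $\mathcal N\ge1-2\sqrt h$ by Eqs. (10) and (12).

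At fixed $q$, the set of positive frequencies with $h>1/16$ has measure at most $8\pi E\alpha<1/4t$. So $\mathcal N\ge\frac12$ on at least half of the range. Discarding all other modes gives

$$S_\varepsilon\ge\lambda\,{\rm avg}\,(P/t^2),\qquad\lambda=c\,(t/\tau_N)^{3/2},$$

where avg is a normalized average over the retained modes. By convexity, it suffices to show $\langle e^{-\lambda P/t^2}\rangle\le K\lambda^{-1/2}$ for each such mode. We use units $t=D=1$.

*Average over $R$.* Fix $\xi$ and define

$$\varphi=u\sin\omega\eta,\qquad\psi(\eta)=\int_\eta^{1/2}\varphi(\eta')\,e^{-E(\eta'-\eta)/2}\,d\eta' .$$

Then $P=|Y_{1/2}|^2$, where $Y_\eta$ is the expectation of $2\int_0^{1/2}\varphi\,e^{iqR}$ given $R$ up to time $\eta$. This martingale obeys $dY=2iq\,\psi\,e^{iqR}dR$. Its remaining quadratic variation, $\theta(\eta)=4E\int_\eta^{1/2}\psi^2$, does not depend on $R$.

Let $\beta=\lambda/(1+2\lambda\theta)$ and $\Phi=(1+2\lambda\theta)^{-1/2}e^{-\beta|Y|^2}$. Itô's formula gives $\Phi$ the drift

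$$2\beta^2\big(Y_\parallel^2-|Y|^2\big)\,\Phi\,|dY|^2\le0,$$

where $Y_\parallel$ is the component of $Y$ along $dY$. Comparing the two ends of the interval,

$$\langle e^{-\lambda P}\rangle_R\le\big(1+8\lambda E\|\psi\|_2^2\big)^{-1/2}.\tag{B2}$$

*Average over $\xi$.* We must show $\langle\|\psi\|_2^{-1}\rangle\le K$. Let $A\le2$ be the maximum of $|\varphi|$ on $[\frac18,\frac38]$. Let $H$ be one plus the Hölder constant of $\varphi$ with exponent $\frac13$. Since $\xi$ is a Brownian bridge, all moments of $H$ are bounded.

Integrate the identity $\varphi=E\psi/2-\dot\psi$ against a smooth bump of unit area and half-width $\ell\le\frac18$, centered at the maximum. This gives

$$A\le K\ell^{-3/2}\|\psi\|_2+H\ell^{1/3}.$$

Choosing $\ell^{1/3}=A/4H$ yields $\|\psi\|_2\ge cA^{11/2}H^{-9/2}$.

On $[\frac18,\frac38]$ we have $\sin\omega\eta\ge c$. The values of $\xi$ at twelve fixed times in this interval form a nondegenerate Gaussian vector, so ${\rm Prob}(A<\delta)\le K\delta^{12}$. Hence $\langle A^{-11}\rangle\le K$, and the Cauchy-Schwarz inequality gives $\langle\|\psi\|_2^{-1}\rangle\le K$. With Eq. (B2), this proves Eq. (29).

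## Appendix C: Inhomogeneous environments

Consider a homogeneous conductor with periodic boundary conditions in an inhomogeneous environment, and keep the loops that do not wind. Now $V$ is a matrix over the momenta $q\ne0$, and the admissibility conditions are read as matrix inequalities.

With the diagonal matrix $Q=1-i\omega/E$, Eq. (9) becomes

$$\chi=(Q+\kappa V)^{-1},\qquad-\kappa\mathcal L^R=Q-Q\chi Q .$$

The argument of Sec. II B applies to each diagonal element $\chi_{qq}$. It gives Eqs. (10)–(12) with $\alpha_q=\chi_{qq}(0)$.

Translating a loop by $r_0$ multiplies the $qq'$ term of its action by $e^{i(q-q')\cdot r_0}$. The conductivity contains an average over $r_0$. Including this average in Jensen's inequality leaves only the diagonal terms. Equations (23) and (25) therefore hold with momentum sums in place of integrals, and Eqs. (3) and (24) follow for a long wire.

If the static interaction matrix is bounded below by a translation-invariant $V_{\min}(q)\ge0$, then $\alpha_q\le1/[1+\kappa V_{\min}(q)]$.
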